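\documentclass[amsmath,amssymb,twocolumn]{revtex4-1}
\begin{document}

\title{Elastic wave-turbulence on a strong large-scale wave: exact anomalous exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that a vibrating plate turns from Gaussian to intermittent when its large scales are driven hard. The anomalous exponents have so far been measured or fitted. Here we derive such exponents from the F\"oppl--von K\'arm\'an equations. The forcing depends on one coordinate, as any long-wavelength forcing does in an elongated periodic cell, and a weak heat bath sustains the short waves. Under an explicit condition on the cell, we prove matching upper and lower bounds for the stationary structure functions of every order along the crests. A strong large-scale wave concentrates the short waves on its inflection lines and produces the exponents $\xi_p=\min\{p/4,(p+4)/10\}$. Gaussian statistics return at smaller scales.
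\end{abstract}

\maketitle

\emph{Introduction}
Weak wave turbulence (WWT) describes a sea of weakly coupled waves through its spectrum, and its statistics are close to Gaussian \cite{Naz}. Thin plates are one of its standard examples \cite{DJR}. They also offer a convenient setting in which to ask how the theory breaks down.

Ridges and cones appear in strongly shaken plates \cite{Miq}. Chibbaro and Josserand \cite{CJ} found numerically that the structure functions are Gaussian at weak forcing. At strong forcing the large scales stay Gaussian while the small ones scale anomalously, and they fitted the exponents with a random $\beta$ model. Later simulations located a maximum of the flatness at intermediate scales \cite{MM} and found intermittency in the limit of vanishing bending stiffness \cite{DJKR}. An exact flux law is known \cite{DK}, but it does not determine the exponents. Anomalous exponents have recently been obtained for shell models \cite{MT} and, rigorously, for a passive scalar \cite{AZ}. We know of no such derivation for plates.

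The mechanism that we use comes from shell theory. Curvature stiffens a sheet, so an inflection line traps vibrations, as in the musical saw \cite{SW,SBM,MS}. Thermal undulations of red blood cells are localized for a related reason \cite{EBPL}. Those works treat shells of prescribed shape. Here the shape is a random, moving solution of the plate equations, and we need sharp estimates at every position and scale.

In this letter we prove the following picture, in which $A$ is the large-scale amplitude and $r$ the separation: (i) the increments are Gaussian for $r\ll A^{-1/2}$, and hence at all scales for weak forcing; (ii) for $r\ge A^{-1/3}$ they scale with the exponents $\min\{p/4,(p+4)/10\}$; (iii) the flatness peaks at $r\sim A^{-1/3}$, where it is of order $A^{1/6}$. The amplitude $A$ is treated nonperturbatively. The short waves, however, are supplied by a weak bath, so we do not obtain the values measured in the square-cell cascade of Ref.~\cite{CJ}.

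\emph{Wave turbulence in plates}
We take the periodic cell $[0,2\pi]\times[0,2\pi/m]$, with $m\ge1$ an integer. The deflection $\zeta$ is measured in units of the thickness, up to a factor fixed by the Poisson ratio. The equations are
\begin{align}
\partial_t^2\zeta={}&-\Delta^2\zeta+\{\zeta,\chi\}+\gamma\Delta\partial_t\zeta\nonumber\\
&+f+\sqrt{-2\gamma T\Delta}\,\dot B,\label{fvk}\\
\Delta^2\chi={}&-\tfrac12\{\zeta,\zeta\},\nonumber
\end{align}
where $\{g,h\}=g_{xx}h_{yy}+g_{yy}h_{xx}-2g_{xy}h_{xy}$ and $0<\gamma\le1$. The energy is
\[
H=\tfrac12\int\big[(\partial_t\zeta)^2+(\Delta\zeta)^2+(\Delta\chi)^2\big].
\]
As in a spectral simulation, Eq.~(\ref{fvk}) is projected on the nonzero wavevectors with $|k_x|,|k_y|\le N$.

The space-time white noise $\dot B$ represents a bath at temperature $T$. Linear waves on a flat plate then have the Rayleigh--Jeans spectrum $Tk^{-4}$, whose power is also that of the Kolmogorov--Zakharov spectrum \cite{DJR}. We shall let $T\to0$ and then $N\to\infty$.

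Three forcings are considered:
\begin{align*}
\text{(a)}\quad f&=V\sum_{k=1}^{k_0}(\dot W_k\cos kx+\dot W'_k\sin kx),\\
\text{(b)}\quad f&=V\dot W\sin x,\\
\text{(c)}\quad f&=A\sin x .
\end{align*}
The $W$'s are independent Brownian motions. In (a) and (b) we put $A=V/\sqrt{2\gamma}$, and in (b) and (c) we put $k_0=1$. When $m>k_0$, case (a) is the homogeneous white forcing of all modes $|\mathbf k|\le k_0$ used in Ref.~\cite{CJ}. A stationary state means any invariant probability measure in (a) and (b). In (c) it means the Gibbs measure, proportional to $\exp[-(H-\int f\zeta)/T]$.

Our hypothesis is the smallness of
\begin{equation}
\epsilon=\frac{A^{5/8}}{\gamma m^{11/4}}\ \ \text{(a)},\quad
\epsilon=\frac{\ln(2+A)}{\gamma m^2}\ \ \text{(b)},\quad
\epsilon=0\ \ \text{(c)}.\label{eps}
\end{equation}
At fixed $\gamma$ and large $A$, one may take $m\sim A^{1/4}$ in (a), a large multiple of $\sqrt{\ln A}$ in (b), and a square cell in (c).

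The nonlinearity vanishes on functions of $x$ alone. At $T=0$, the stationary solution $\zeta_0(x,t)$ of the linear equation therefore solves Eq.~(\ref{fvk}) exactly. Let $\kappa=\partial_x^2\zeta_0$ be its curvature. In (a) and (b), $\zeta_0$ is an ergodic Gaussian process. The coefficients of mode $k$ in $\kappa$ and $\dot\kappa$ are independent, with standard deviations $A/k$ and $Ak$. In (c), $\kappa=-A\sin x$.

Write $\zeta=\zeta_0+\sqrt T\eta$ and linearize. Expand the $y$-dependent part of $\eta$ on $\sqrt{m/\pi}\cos qy$ and $\sqrt{m/\pi}\sin qy$, with $q=m,2m,\dots$. Each coefficient obeys
\begin{gather}
\ddot\eta+\gamma\Lambda^2\dot\eta+L_q(t)\eta=\sqrt{2\gamma}\,\Lambda\dot B_q,\label{lin}\\
\Lambda^2=q^2-\partial_x^2,\qquad L_q=\Lambda^4+q^4\kappa\Lambda^{-4}\kappa,\nonumber
\end{gather}
projected on $|k_x|\le N$ and with its own independent noise. The $y$-independent part consists of free damped oscillators driven by the bath.

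Below, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ in $x$, and $\langle\cdot\rangle$ is the ensemble mean. Constants $c,C$ depend only on $k_0$ unless stated otherwise, and $\asymp$ denotes two-sided bounds by such constants.

\emph{Spectra and stationary state}
For a frozen $\kappa$, the equilibrium variance of $\eta(x)$ without cutoff is the local spectrum
\begin{gather*}
G_q(x)=\sup_\eta\frac{\eta(x)^2}{Q(\eta)},\\
Q(\eta)=\|\Lambda^2\eta\|^2+q^4\|\Lambda^{-2}(\kappa\eta)\|^2 .
\end{gather*}
Restricting the supremum to $|k_x|\le N$ defines $G_q^N$, which increases to $G_q$ as $N\to\infty$.

Call $\kappa$ $M$-regular if $\|\kappa\|_\infty\le MA$ and $|\kappa|+|\kappa'|\ge A/M$ everywhere. The law of $\kappa/A$ depends only on the type of forcing, and almost surely $\kappa$ has no double zero. In (a) this is Bulinskaya's lemma, since $(\kappa(x),\kappa'(x))$ has a bounded density. Thus $\kappa$ is $M$-regular with probability tending to one as $M\to\infty$, uniformly in $A$, $\gamma$ and $m$.

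\textbf{Lemma 1.} \emph{For every real trigonometric polynomial $\kappa$ of degree at most $k_0$ and every $q\ge1$,
\begin{equation}
G_q\le C\big[q+(q^2|\kappa|)^{1/4}+(q^2|\kappa'|)^{1/5}\big]^{-3}.\label{upper}
\end{equation}
If $\kappa$ has zero mean and is $M$-regular, then, with constants depending also on $M$,
\begin{equation}
G_q\asymp\ell^3,\qquad \ell^{-1}=q+(q^2|\kappa|)^{1/4}+(q^2A)^{1/5}.\label{green}
\end{equation}}

\emph{Proof.} Fix $x$ and let $1/\lambda$ be the bracket in (\ref{upper}). Cauchy--Schwarz in Fourier space gives $\eta(x)^2\le Cq^{-3}\|\Lambda^2\eta\|^2$. This proves (\ref{upper}) when $q$ is the largest term of the bracket.

Otherwise, let $d$ be the maximum of $|\kappa|$ on $I=[x-\lambda,x+\lambda]$. Markov's inequality for polynomials, in the variable $\tan\frac{x'-x}2$, gives $|\kappa^{(j)}|\le Cd\lambda^{-j}$ on $I$ for $j=1,2$. Hence $d\ge c(|\kappa(x)|+\lambda|\kappa'(x)|)$, so that $q^2d\lambda^4\ge c$. Moreover $|\kappa|\ge d/2$ on a subinterval of length $c\lambda$. Choose $\psi$ supported there, with $\int\psi=1$, $\int(x'-x)\psi\,dx'=0$ and $|\psi^{(j)}|\le C\lambda^{-1-j}$. Taylor's formula gives
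\[
|\eta(x)-(\psi,\eta)|\le C\lambda^{3/2}\|\eta''\|\le C\lambda^{3/2}Q^{1/2}.
\]
On the other hand,
\begin{align*}
|(\psi,\eta)|&=\big|\big(\Lambda^2(\psi/\kappa),\Lambda^{-2}(\kappa\eta)\big)\big|\\
&\le Cd^{-1}\lambda^{-5/2}q^{-2}Q^{1/2}\le C\lambda^{3/2}Q^{1/2}.
\end{align*}
This proves (\ref{upper}).

Now let $\kappa$ be regular. If $|\kappa'(x)|\ge A/2M$, the upper bound in (\ref{green}) is immediate. If not, $|\kappa(x)|\ge A/2M$, and $(q^2A)^{1/5}\le\max\{1,(q^2A)^{1/4}\}$ is controlled by the other two terms of $\ell^{-1}$.

For the lower bound, regularity and $\|\kappa''\|_\infty\le k_0^2MA$ give $|\kappa(x)|\asymp AD(x)$, where $D$ is the distance to the nearest zero. Put $b=c_M\ell$, with $c_M$ small. We use trial functions $\eta=\Lambda^2\varphi/\kappa$, for which $Q=\|\Lambda^2\eta\|^2+q^4\|\varphi\|^2$.

If $D(x)>2b$, take $\varphi=\kappa(x)b^2g((x'-x)/b)$. Here $g$ is smooth, supported in $(-1,1)$, and equal to $-t^2/2$ near $t=0$. Then $\eta(x)=1$ and $|\eta^{(j)}|\le Cb^{-j}$ for $j\le2$. Thus
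\[
Q\le C(b^{-3}+q^4\kappa(x)^2b^5)\le Cb^{-3}.
\]

If $x$ is within $2b$ of a zero $x_0$, take $\varphi=\kappa'(x_0)b^3g(t)$ with $t=(x'-x_0)/b$. Now $g$ is smooth, odd, supported in $(-3,3)$, and equal to $-t^3/6$ for $|t|\le2$. Then
\[
\eta=\frac{q^2b^2g-g''}{t}\cdot\frac{\kappa'(x_0)(x'-x_0)}{\kappa(x')} .
\]
The first factor is smooth because $g$ is odd, and it is at least $1/3$ for $|t|\le2$. The second is comparable to one and has bounded derivatives. Hence $\eta(x)\ge c$ and
\[
Q\le C(b^{-3}+q^4A^2b^7)\le Cb^{-3}.
\]
In both cases $G_q(x)\ge c\ell^3$. \hfill$\square$

We next show that the short waves keep up with the moving curvature.

\textbf{Lemma 2.} \emph{If $\epsilon\le\epsilon_0(k_0)$, the linearized system has a stationary solution $Z$, which is Gaussian given the history of $\kappa$. For $0<\theta\le1/5$, outside a set of histories of probability at most $C\epsilon/\theta$,
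\begin{equation}
\big|\mathrm{Var}\big(Z_q(x)\,\big|\,\kappa\big)/G_q^N(x)-1\big|\le\theta\label{adia}
\end{equation}
at time zero, for all $q$ and $x$.}

\emph{Proof.} We first find a stationary process $\rho\ge0$ such that $|(\eta,\dot L_q\eta)|\le\rho\,Q(\eta)$ for all $q\ge m$. In (c), $\rho=0$.

In (b), $\kappa=-a(t)\sin x$ and $L_q=\Lambda^4+a^2J$, with $0\le J\le1\le\Lambda^4$. So $\rho=2|a\dot a|/(1+a^2)$ works, and $\langle\rho\rangle\le C\ln(2+A)$.

In (a), we have $|(\eta,\dot L_q\eta)|\le2Q^{1/2}\|\dot\kappa\|_\infty\|\eta\|$ and $\|\eta\|^2\le Q\int G_q$. By (\ref{upper}) we may take
\[
\rho=Cm^{-3/4}\|\dot\kappa\|_\infty\Big(\int|\kappa|^{-3/4}dx\Big)^{1/2}.
\]
Since $\langle|\kappa(x)|^{-3/4}\rangle\le CA^{-3/4}$, Cauchy--Schwarz gives $\langle\rho\rangle\le CA^{5/8}m^{-3/4}$. In every case,
\begin{equation}
\langle\rho\rangle\le C\epsilon\nu,\qquad \nu=\gamma m^2/2.\label{rho}
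\end{equation}

Write $L$ for the truncated $L_q$, and use primes for derivatives in the backward time $s=-t$. Consider the adjoint system
\[
u'=-LU-\gamma\Lambda^2u,\qquad (LU)'=Lu .
\]
Along Eq.~(\ref{lin}), the quantity $(u,\dot\eta)-(LU,\eta)$ changes only through the noise. The energy $e=\frac12\|u\|^2+\frac12(U,LU)$ satisfies
\begin{equation}
e'=-\gamma\|\Lambda u\|^2-\tfrac12(U,L'U).\label{en}
\end{equation}

To obtain decay, use the standard modified energy
\[
\tilde e=e+\nu(U,u)+\tfrac12\nu\gamma\|\Lambda U\|^2 .
\]
As $L\ge\Lambda^4\ge m^4$, we have $e/2\le\tilde e\le2e$. Also $U'=u+P$, where $P=-L^{-1}L'U$ obeys $\|L^{1/2}P\|\le\rho\|L^{1/2}U\|$. Therefore
\begin{align*}
\tilde e'&=e'+\nu\big[\|u\|^2-(U,LU)+(P,u)+\gamma(\Lambda P,\Lambda U)\big]\\
&\le-2\nu e+\tfrac52\rho e\le(5\rho-\nu)\tilde e .
\end{align*}
With $R(s)=\int_0^s\rho$, this yields
\begin{equation}
e(s)\le4e(0)\exp[5R(s)-\nu s].\label{decay}
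\end{equation}
For small $\epsilon$, Eq.~(\ref{rho}) and the ergodic theorem make this decay exponential almost surely. By duality, the solution of (\ref{lin}) started from zero at time $-\tau$ converges as $\tau\to\infty$. Its limit is $Z_q$.

Take $u(0)=0$ and $LU(0)=-\delta_x$, the Dirac mass being projected on the retained modes. Then $2e(0)=G_q^N(x)$, and (\ref{en}) gives
\begin{align*}
\mathrm{Var}\big(Z_q(x)|\kappa\big)&=2\gamma\int_0^\infty\|\Lambda u\|^2ds\\
&=G_q^N(x)-\int_0^\infty(U,L'U)\,ds .
\end{align*}
By (\ref{decay}), the left side of (\ref{adia}) is at most
\[
4\int_0^\infty\rho\,e^{5R-\nu s}ds=\frac{4\nu}5\int_0^\infty e^{-\nu s}(e^{5R}-1)\,ds .
\]
If $5R(s)\le\theta\nu s$ for all $s$, this is at most $4\theta/[5(1-\theta)]\le\theta$. The maximal ergodic inequality states that $\mathbb P(\sup_sR(s)/s>z)\le\langle\rho\rangle/z$. With (\ref{rho}), it bounds the exceptional probability by $C\epsilon/\theta$. \hfill$\square$

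It remains to connect $Z$ with the nonlinear plate.

\textbf{Lemma 3.} \emph{Let $\epsilon\le\epsilon_0$, and fix all parameters except $T$. For any choice of stationary states of Eq.~(\ref{fvk}), $T^{-1/2}(\zeta-\zeta_0)$ converges in law to $Z$ as $T\to0$.}

\emph{Proof.} Here constants may depend on all the fixed parameters. Drive $\zeta_0$ and $\zeta$ by the same forcing, and let $X$ collect $\zeta-\zeta_0$ and its time derivative. Let $\Phi$ be the propagator of the linearized system, and $Y$ its bath-driven solution with $Y(0)=0$. Then
\begin{equation}
X(t)=\Phi(t,0)X_0+\sqrt TY(t)+\int_0^t\Phi(t,s)\mathcal N(s)\,ds,\label{duh}
\end{equation}
where $|\mathcal N|\le C(1+\|\kappa\|_\infty)|X|^2$ as long as $|X|\le1$.

The estimate (\ref{decay}) holds for arbitrary adjoint data. On the modes $q\ne0$ it gives
\[
\|\Phi(t,s)\|\le C(1+\|\kappa(s)\|_\infty)\exp\Big[\tfrac12\int_s^t(5\rho-\nu)\Big].
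\]
The modes $q=0$ decay at a rate at least $\gamma/2$. Apply the ergodic theorem to $\rho$, and Gaussian tail bounds with the Borel--Cantelli lemma to $\kappa$ and, conditionally, to $Y$. We obtain $\mu>0$ and an almost surely finite $K\ge1$, whose law does not depend on $T$, such that for $0\le s\le t$
\begin{gather*}
\|\Phi(t,s)\|\le Ke^{\mu s/10-\mu(t-s)},\\
1+\|\kappa(t)\|_\infty+|Y(t)|\le Ke^{\mu t/10}.
\end{gather*}

Suppose that up to time $t$
\begin{equation}
|X(s)|\le2K\big(|X_0|e^{-\mu s}+\sqrt Te^{\mu s/10}\big)\le1.\label{boot}
\end{equation}
Then the integral in (\ref{duh}) is at most $CK^4(|X_0|^2e^{-\mu t}+Te^{2\mu t/5})$. By continuity, (\ref{boot}) persists up to $\tau=\mu^{-1}\ln(1/T)$ whenever $K^3(|X_0|+T^{1/5})$ is small enough. In that event
\[
|X(\tau)-\sqrt TY(\tau)|\le CK^4T^{3/5}.
\]
Now $X$ is stationary, and $Y(\tau)$ tends in law to the stationary linear solution. It therefore suffices to show that $X_0\to0$ in probability.

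In (c) this follows from Laplace's method. Indeed $\zeta_0$ at rest is the unique minimizer of $H-\int f\zeta$, since it minimizes the quadratic part and has no stretching energy.

In (a) and (b), consider
\[
\tilde H=H+\frac\gamma2\int\Big(\zeta\,\partial_t\zeta+\frac\gamma2|\nabla\zeta|^2\Big),
\]
which lies between $H/2$ and $2H$. The identity $\int\zeta\{\zeta,\chi\}=-2\int(\Delta\chi)^2$ shows that its It\^o drift is at most $-\gamma H$ plus the injected power. Stationary states therefore exist and are tight for $T\le1$. Their limit points are stationary for the Markov process $(\zeta_0,\partial_t\zeta_0,X)$ at $T=0$. We show that $X=0$ in every ergodic state of that process.

Without noise, $\tilde H$ and $\zeta_0$ decay exponentially. The Brownian motions stay arbitrarily small for an arbitrarily long time with positive probability. Hence every neighbourhood of the origin has positive stationary probability.

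For initial values of $(\zeta_0,\partial_t\zeta_0)$ in the unit ball, the law at time one has a uniformly bounded density relative to the stationary law. This is because it is a nondegenerate Gaussian with bounded mean and strictly smaller covariance. So $K$ is bounded in probability, uniformly over these initial values.

At $T=0$, the bound (\ref{boot}) holds for all times if $K^3|X_0|$ is small. Thus $X(t)\to0$ with positive probability. Ergodicity then gives $\langle\min(|X|,1)\rangle=0$. \hfill$\square$

\emph{Intermittency}
As in Ref.~\cite{CJ} we use second differences, which we take along the crests:
\[
\delta_r^2\zeta=\zeta(x,y+r)-2\zeta(x,y)+\zeta(x,y-r).
\]
Let $S_p(r)$ be the spatial average of $|\delta_r^2\zeta|^p$ in a snapshot of the stationary state, and set
\begin{equation}
I_p(r)=r^p\int_0^1\big[1+(Ar^3)^{4/5}+Ar^2s\big]^{-3p/8}ds.\label{Ip}
\end{equation}

\textbf{Theorem.} \emph{Let $p>0$ and $\alpha>0$. There are $C$ and $\epsilon_1>0$, depending only on $p$, $\alpha$ and $k_0$, such that for $\epsilon\le\epsilon_1$ and $0<r\le1/m$,
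\begin{equation}
\liminf_{N\to\infty}\,\liminf_{T\to0}\,\mathbb P\Big(\frac1C<\frac{S_p(r)}{T^{p/2}I_p(r)}<C\Big)\ge1-\alpha.\label{main}
\end{equation}
Let $T\sigma_0^2$ be the variance of $\delta_r^2\zeta$ for Rayleigh--Jeans waves on a flat plate. In the same limit, at any point, the distribution function of $\delta_r^2\zeta/(\sqrt T\sigma_0)$ differs from the standard normal one by at most $C(\sqrt\epsilon+Ar^2)$.}

\emph{Proof.} Since $\delta_r^2\zeta_0=0$, Lemma 3 allows us to replace $T^{-1/2}\delta_r^2\zeta$ by $\delta_r^2Z$. Given the history of $\kappa$, this is a centred Gaussian field. On the good event of Lemma 2, its variance is within a factor $1\pm\theta$ of a quantity that increases, as $N\to\infty$, to
\begin{equation}
\sigma^2(x)=\frac{4m}\pi\sum_{q=m,2m,\dots}(1-\cos qr)^2G_q(x).\label{sum}
\end{equation}
Take $\theta=1/5$, and choose $M$ and $\epsilon_1$ so that (\ref{green}) and (\ref{adia}) both hold with probability at least $1-\alpha/2$.

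As functions of $q$, $q^3\ell^3$ increases and $q^{6/5}\ell^3$ decreases. Let $\ell_r$ be the value of $\ell$ at $q=1/r$. The summands in (\ref{sum}) are then at most $C\ell_r^3\min\{qr,(qr)^{-6/5}\}$. At least $1/(mr)$ of them have $1\le qr\le3$, and these exceed $c\ell_r^3$. Hence $\sigma^2\asymp\ell_r^3/r$. Using $|\kappa|\asymp AD$, this reads
\begin{equation}
\sigma^2(x)\asymp r^2\big[1+(Ar^3)^{4/5}+Ar^2D(x)\big]^{-3/4}.\label{var}
\end{equation}
The curvature has between $2$ and $2k_0$ zeros, so the spatial average of $\sigma^p$ is comparable to $I_p$. By monotone convergence, the same holds for large $N$ for the average $\Sigma$ of $\sigma_N^p$, where $\sigma_N^2$ is the actual conditional variance.

The conditional mean of the spatial average of $|\delta_r^2Z|^p$ is a constant times $\Sigma$. Markov's inequality gives the upper bound in (\ref{main}). For the lower bound, each point satisfies $|\delta_r^2Z|\le z\sigma_N$ with probability at most $z$. With probability at least $1-2z$, such points therefore carry at most half of the weight $\sigma_N^p$. The spatial average is then at least $z^p\Sigma/2$. Taking $z=\alpha/8$ proves (\ref{main}).

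For the last claim, use $\Lambda^4\le L_q\le(1+\|\kappa\|_\infty^2q^{-4})\Lambda^4$. On a flat plate $G_q\asymp q^{-3}$ and $\sigma_0^2\asymp r^2$, so
\begin{align*}
0\le\sigma_0^2-\sigma^2&\le Cmr^4\sum_qq\min\{1,\|\kappa\|_\infty^2q^{-4}\}\\
&\le Cr^4\|\kappa\|_\infty\le C\sigma_0^2r^2\|\kappa\|_\infty .
\end{align*}
Two centred normal distribution functions differ by at most a constant times the relative difference of their variances. Apply Lemma 2 with $\theta=\sqrt\epsilon$ and average over $\kappa$. In (c), the ratio in (\ref{adia}) is exactly one. \hfill$\square$

The scaling regimes follow by evaluating (\ref{Ip}). For $r\le A^{-1/2}$ we have $I_p\asymp r^p$, the WWT scaling. In the range $A^{-1/3}\le r\le1/m$,
\begin{equation}
I_p\asymp
\begin{cases}
A^{-3p/8}\,r^{p/4},&p<8/3,\\
A^{-(3p+2)/10}\,r^{(p+4)/10},&p>8/3,
\end{cases}
\end{equation}
with an additional logarithm at $p=8/3$. The exponents are therefore
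\begin{equation}
\xi_p=\min\Big\{\frac p4,\ \frac{p+4}{10}\Big\}.\label{xi}
\end{equation}
They are independent of the damping, of $k_0$, and of the choice among the three forcings. For each of the cells listed after Eq.~(\ref{eps}), the range spans an unbounded number of decades as $A\to\infty$.

At all scales $r\le1/m$ the flatness satisfies, in the sense of (\ref{main}),
\begin{equation}
\frac{S_4}{S_2^2}\asymp1+\frac{A^{1/2}r}{1+(Ar^3)^{2/5}}.\label{flat}
\end{equation}
As $r$ decreases, it grows like $A^{1/10}r^{-1/5}$ and reaches $A^{1/6}$ at $r\sim A^{-1/3}$. It is back to order one at $r\sim A^{-1/2}$.

Equation (\ref{var}) also locates the extreme events. In the anomalous range, the local amplitude varies as $(D+w)^{-3/8}$, with $w=(r^2/A)^{1/5}$. It exceeds $z$ times its bulk value on a fraction $z^{-8/3}$ of the plate, until the cutoff $w$ is reached. Moments below $8/3$ are dominated by the bulk. Higher moments come from strips of width $w$ around the inflection lines, which wander randomly in case (a).

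\emph{Discussion}
The local dispersion relation associated with $L_q$ is $\omega^2=k^4+\kappa^2q^4/k^4$. At scale $r$, the relative frequency shift caused by the large-scale wave is thus governed by $(Ar^2)^2$. Reference~\cite{CJ} proposed a small nonlinear frequency shift as the criterion for Gaussian statistics. In our setting that criterion holds scale by scale and is sharp. The increments become Gaussian as $Ar^2$ and $\epsilon$ tend to zero, and the flatness diverges as $Ar^2\to\infty$. The non-monotonic form (\ref{flat}) agrees qualitatively with the observations of Ref.~\cite{MM}.

The result has definite limits. It concerns increments along the crests, and we give no estimate of how small $T$ must be. For random forcing the cell must be elongated, and the proof of Lemma 3 shows that a source of short waves is then necessary: at $T=0$ the only stationary state is the Gaussian cylinder $\zeta_0$. In case (c) the cell can be square, and the Gibbs state is also invariant under the undamped nonlinear dynamics without a bath, but it carries no energy flux. Our ratio $\xi_4/\xi_2=8/5$ differs from the value $1.85$ measured in Ref.~\cite{CJ}, where the short waves come from a cascade and the singular structures are ridges. Deriving the exponents of that regime remains open.

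In conclusion, the passage from Gaussian to intermittent statistics under strong large-scale forcing, seen until now in simulations, can be proved from the plate equations. In the regime solved here, the exponents of all orders and both crossover scales follow without any adjustable parameter.

\end{document}
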